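\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Concentration driven by a magnetic field]{Nonlinear Schr\"odinger equation: concentration on curves and submanifolds driven by a magnetic field, without symmetry}
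\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct solutions of $(i\e\nabla+A)^2u+Vu=|u|^{p-2}u$ in $\R^N$ that concentrate, as $\e\to0$, on a closed curve or submanifold selected jointly by $V$ and by the magnetic field. No symmetry is assumed, and $V$ may be singular or compactly supported. This confirms, for nondegenerate limit sets and under spectral conditions, a conjecture of Bonheure, Cingolani and Nys, who treated circles in a cylindrically symmetric setting. For curves, the current carried by the solution need not be small, and under a twist condition solutions exist for every small $\e$, with no resonance gaps. In particular, when $V$ is a small constant, every nondegenerate simple periodic orbit of a classical charged particle is a concentration set for all small $\e$.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of a focusing Schr\"odinger field, placed in a magnetic potential $A$ and an electric potential $V$, solve
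\begin{equation}\label{nls}
(i\e\nabla+A)^2u+Vu=|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
where $p>2$ and $\e$ stands for the Planck constant. The semiclassical problem is to find the sets on which solutions can concentrate as $\e\to0$.

For $A=0$, spikes form at critical points of $V$ \cite{FW}. Ambrosetti, Malchiodi and Ni \cite{AMN} found radial solutions concentrating on spheres. They conjectured that nondegenerate critical submanifolds of a weighted volume $\int V^\sigma$ are concentration sets along a sequence of values of $\e$. This was proved for plane curves in \cite{DKW}, for curves in \cite{MMM}, for hypersurfaces in \cite{WWY} and in general in \cite{MSY}. Mahmoudi, Malchiodi and Montenegro \cite{MMM} also built complex solutions carrying a small current along a curve. Without symmetry, eigenvalues of the linearized equation cross zero as $\e$ varies, and these theorems all leave out values of $\e$ that accumulate at $0$.

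For $A\ne0$, spikes still form at critical points of $V$ \cite{Ku,CS}. The field affects their position only when it is strong \cite{DV}, or through terms of higher order \cite{WZ2}. Wang and Zhao \cite{WZ1} obtained concentration on plane curves for a magnetic equation, with the curve again selected by $V$; see the discussion in \cite{WZ2}. Bonheure, Cingolani and Nys \cite{BCN} discovered a different behaviour. For cylindrically symmetric potentials in $\R^3$, they found solutions concentrating on circles whose radius $\rho$ locally minimizes $\rho\,(V+A_\tau^2)^{2/(p-2)}$, where $A_\tau$ is the tangential component of $A$. The normal component enters only the phase. They conjectured that this does not depend on the symmetry.

\medbreak
In this paper we remove the symmetry. Since $V+A_\tau^2$ is not gauge invariant, the phase along the limit set has to be treated as an unknown. Let $\Gamma\subset\R^N$ be a smooth closed connected submanifold of dimension $k\ge1$ and codimension $n=N-k\ge1$. We assume throughout that $(n-2)p<2n$, so that
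\[
\sigma=\frac p{p-2}-\frac n2>0,
\]
and that
\begin{itemize}
\item[(H1)] $A\in L^\infty_{\rm loc}(\R^N,\R^N)$, $V\geq0$ is measurable, both are smooth near $\Gamma$, and $V>0$ on $\Gamma$;
\item[(H2)] either $\liminf_{|x|\to\infty}|x|^2V(x)>0$, or $N\ge3$ and $p>\frac{2N-2}{N-2}$.
\end{itemize}
For $N=3$, (H2) is the alternative used in \cite{BCN}.

A \emph{pair} $(\Gamma,S)$ consists of $\Gamma$ and a smooth real function $S$ on it. When $k=1$, we orient $\Gamma$ and allow $S$ to increase by $2\pi\ell$ in one turn; the real number $\ell$ is the \emph{winding}. With $A^\top$ the tangential part of $A$, we set
\begin{equation}\label{M}
a=A^\top-\nabla S,\qquad h=V+|a|^2,\qquad \mu=\frac a{\sqrt h},\qquad \cM(\Gamma,S)=\int_\Gamma h^\sigma ,
\end{equation}
and we write $\mu^2=|\mu|^2<1$. The pair is \emph{critical} if $\cM$ is stationary under displacements of $\Gamma$ and single-valued variations of $S$. It is \emph{nondegenerate} if the kernel of the second variation, with normal displacements, consists of the constant variations of $S$. For a curve with unit tangent $\tau$ and curvature vector $\mathbf H$, criticality reads
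\begin{equation}\label{EL}
h^{\sigma-1}a=\text{constant},\qquad (h-2\sigma a^2)\,\mathbf H=\sigma\nabla^\perp V+2\sigma a\,\mathbf F ,
\end{equation}
where $\mathbf F\cdot\zeta=dA(\zeta,\tau)$. The first equation is the conservation of the current. In $\R^3$, $\mathbf F=\tau\times B$ is the Lorentz force of $B=\nabla\times A$. For $A=0$, \eqref{EL} is the system found in \cite{MMM}.

Let $w$ be the positive radial decaying solution of $-\Delta w+w=w^{p-1}$ in $\R^n$, and let $w_h(y)=h^{1/(p-2)}w(\sqrt h\,y)$. We say that $u_\e$ \emph{concentrates on} $(\Gamma,S)$ if there are pairs $(\Gamma_\e,S_\e)$, with $\Gamma_\e\to\Gamma$ and $\nabla S_\e\to\nabla S$ smoothly, such that
\begin{equation}\label{conc}
u_\e(x+z)-e^{i(S_\e(x)+A(x)\cdot z)/\e}\,w_{h_\e(x)}(z/\e)\longrightarrow0
\end{equation}
uniformly for $x\in\Gamma_\e$ and $z\perp T_x\Gamma_\e$ in a fixed small ball, while $u_\e\to0$ uniformly outside this tube. Here $h_\e$ is the function $h$ of $(\Gamma_\e,S_\e)$. As conjectured in \cite{BCN}, the tangential part of $A$ enters the location, through $\cM$, and the normal part enters the phase.

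\medbreak
To state the result for curves we need to describe the resonances. Let
\[
L_+=-\Delta+1-(p-1)w^{p-2},\qquad L_-=-\Delta+1-w^{p-2},
\]
and, for $t>0$,
\[
H_t=\frac1{4t^2}(L_-+t^2)^{1/2}(L_++t^2)(L_-+t^2)^{1/2}.
\]
The eigenvalues of $H_t$ below $1$ form analytic branches $m_j(t)$. Let $\mathcal C$ be the set of values in $[0,1)$ that are taken where a branch is stationary or where two branches meet. It depends only on $n$ and $p$. A pair with $k=1$ is \emph{regular} if
\begin{equation}\label{sonic}
(1-2\sigma\mu^2)\,\bigl(1-2(1-\sigma)\mu^2\bigr)\neq0
\end{equation}
on $\Gamma$, and if no critical value of $\mu^2:\Gamma\to[0,1)$ belongs to $\mathcal C$. Condition \eqref{sonic} says that the reduced problem is elliptic. Where it holds, $\mathcal C$ is discrete. Every pair satisfying
\begin{equation}\label{sub}
4\mu^2<\lambda_*:=\inf\{\langle L_-g,g\rangle:\ g\perp w,\ \|g\|_{L^2}=1\}
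\end{equation}
is regular. These facts are proved in Section \ref{s3}.

For a regular pair, the sets $\{(s,\xi)\in T^*\Gamma:\xi>0,\ m_j(\xi/\sqrt{h(s)})=\mu^2(s)\}$ consist of finitely many closed curves $\gamma_1,\dots,\gamma_r$, the \emph{resonance curves}. Let $d_i$ be the multiplicity of the branch that produces $\gamma_i$, and put
\[
D=d_1+\dots+d_r,\qquad \mathcal Q=\{2\pi m/l:\ m\in\Z,\ 1\le l\le D\}.
\]
A nondegenerate regular critical pair of winding $\ell_0$ belongs to a smooth family of such pairs, indexed by the winding $\ell$ in a small open interval $I\ni\ell_0$. This defines the \emph{actions}
\[
\Theta_i(\ell)=\oint_{\gamma_i}\xi\,ds\neq0,\qquad \ell\in I .
\]
Under \eqref{sub} there is a single action and $\mathcal Q=2\pi\Z$. Finally, a set $\mathcal G\subset(0,\infty)$ has \emph{density one} if $|\mathcal G\cap(0,\e)|/\e\to1$ as $\e\to0$.

\begin{theorem}\label{T1}
Let $k=1$, assume {\rm(H1)} and {\rm(H2)}, and let $(\Gamma,S)$ be a nondegenerate regular critical pair of winding $\ell_0$.
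\begin{itemize}
\item[(i)] Suppose that no $\Theta_i$ agrees, on a subinterval of $I$, with an affine function of slope in $\mathcal Q$. Then \eqref{nls} has a solution $u_\e$ for \emph{every} small $\e>0$, and $u_\e$ concentrates on $(\Gamma,S)$.
\item[(ii)] Suppose only that no $\Theta_i$ agrees, on a subinterval of $I$, with a function $\ell\mapsto c\,\ell$, $c\in\mathcal Q$. Then the same holds for $\e$ in a set of density one. This assumption is automatically satisfied, for $I$ small, when $\ell_0=0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $N=3$ one has $\sigma=2/(p-2)$. The circles of \cite{BCN} are critical pairs with $S=0$, and on such pairs $\cM$ is a multiple of the concentration function of that paper. If the pair is nondegenerate and regular, it persists, with $\ell_0=0$, under all small smooth perturbations of $A$ and $V$, and (ii) applies.

For $\ell_0\ne0$, the assumption of (ii) is generic. Indeed, add to $A$ a potential that is closed near $\Gamma$ and has circulation $2\pi\alpha$. This shifts the winding by $\alpha$ and changes neither $\Theta_i$ nor $\Theta_i'$. Hence $\Theta_i\neq(\ell_0+\alpha)\Theta_i'$ for all but finitely many $\alpha$.
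\end{remark}

When $V$ is a small constant, all spectral assumptions can be verified. A \emph{magnetic geodesic} is a critical point of $|\Gamma|+\lambda\oint_\Gamma A\cdot dx$ for some $\lambda>0$. It solves $\mathbf H=\lambda\mathbf F$, so it is a periodic orbit of a classical charged particle. It is nondegenerate if the second variation has no kernel on normal fields.

\begin{corollary}\label{C1}
Let $k=1$, let $A$ be smooth and let $\Gamma$ be a nondegenerate embedded closed magnetic geodesic. There is $\omega_0>0$ with the following property. If $V\equiv\omega\in(0,\omega_0)$, then \eqref{nls} has, for every small $\e>0$, a solution $u_\e$, and $u_\e$ concentrates on $(\Gamma,S)$ for a suitable phase $S$.
\end{corollary}

\begin{example}
Let $\Gamma$ be any embedded closed curve, for instance a knot in $\R^3$. Write nearby points as $s+z$, with $s\in\Gamma$ and $z\perp T_s\Gamma$, and let $A$ be the $1$-form $(\mathbf H(s)\cdot z+b|z|^2)\,ds$, cut off away from $\Gamma$. For $b$ large, $\Gamma$ is a nondegenerate magnetic geodesic with $\lambda=1$. Thus every such curve is a concentration set created by a magnetic field alone.
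\end{example}

Our second theorem holds in all dimensions.

\begin{theorem}\label{T2}
Let $1\le k\le N-1$, assume {\rm(H1)} and {\rm(H2)}, and let $(\Gamma,S)$ be a nondegenerate critical pair such that $S$ is single-valued and \eqref{sub} holds on $\Gamma$. Then, for $\e$ in a set of density one, \eqref{nls} has a solution $u_\e$, and $u_\e$ concentrates on $(\Gamma,S)$.
\end{theorem}

\begin{remark}
The ideal statement would be that every nondegenerate critical pair satisfying \eqref{sonic} is a concentration set for all small $\e$. We do not prove this. For curves, we do not know whether the conditions on $\mathcal C$ and on the actions can be dropped. For $k\ge2$ we need \eqref{sub}, and we lose a set of values of $\e$. Also, the variational method of \cite{BCN} covers degenerate minima and nonsmooth potentials in the symmetric case, and ours does not.
\end{remark}

The general scheme, an approximate solution of high order followed by a polynomial bound on the inverse of the linearization, comes from \cite{MM,MMM,MSY}. The monotonicity argument behind Theorem \ref{T2} is that of Malchiodi and Montenegro \cite{MM}, and the treatment of fast decaying potentials follows the idea of \cite{MV}. The new point in Theorem \ref{T1} is to avoid resonances by changing the \emph{winding number} of the solution instead of $\e$. We show that at least one of $D+1$ consecutive winding numbers is nonresonant. The proof uses semiclassical measures, and it tolerates the turning points and mode crossings that come with large currents. For $A=0$, it relaxes the two restrictions discussed in \cite[Part I, Remark 1.2 (c), (e)]{MMM}, under the assumptions above.

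The paper is organized as follows. Section \ref{s2} fixes the variational framework and Section \ref{s3} studies the limit problem. Approximate solutions are built in Section \ref{s4}, and their small eigenvalues are analysed in Section \ref{s5}. The theorems are proved in Section \ref{s6} and the corollary in Section \ref{s7}.

\section{The variational framework}\label{s2}

We identify $\C$ with $\R^2$ and use real scalar products, except where an operator is explicitly complexified. We write $f(u)=|u|^{p-2}u$, $P=(i\e\nabla+A)^2+V$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{The magnetic space and a barrier}
Let $\mathcal H_\e$ be the space of $u\in H^1_{\rm loc}(\R^N,\C)$ such that $u/\langle x\rangle\in L^2$ and
\[
\|u\|_\e^2=\int_{\R^N}|(i\e\nabla+A)u|^2+V|u|^2<\infty .
\]
Combine the diamagnetic inequality $\e|\nabla|u||\le|(i\e\nabla+A)u|$ with the Poincar\'e inequality on a large ball in the first case of (H2), and with the Hardy inequality in the second. For $\e\le1$ this gives
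\begin{equation}\label{hardy}
\e\,\|u/\langle x\rangle\|_{L^2}\le C\|u\|_\e .
\end{equation}
So $\mathcal H_\e$ is a Hilbert space. Equations on $\R^N$ are understood weakly in $\mathcal H_\e$.

\begin{lemma}\label{barrier}
There is a smooth, positive, bounded function $\Psi$, with $\langle x\rangle\Psi^{p-1}\in L^2$, such that the following holds for small $\e$. If $\phi\in\mathcal H_\e$ and $|P\phi|\le\Psi^{p-1}$, then $|\phi|\le C\e^{-2}\Psi$.
\end{lemma}

\begin{proof}
In the first case of (H2), fix a ball outside which $V\ge c|x|^{-2}$. Choose $\Psi>0$ with $-\Delta\Psi\ge1$ on this ball and $\Psi=|x|^{-m}$ near infinity, where $m\ge\max\{N,2/(p-2)\}$. In the second case $(N-2)(p-1)>N$, and we take $\Psi=(-\Delta)^{-1}\langle x\rangle^{-(N-2)(p-1)}$, which is comparable to $\langle x\rangle^{2-N}$. In both cases $\nabla\Psi$, $\langle x\rangle\Delta\Psi$ and $\langle x\rangle\Psi^{p-1}$ are in $L^2$, and $(-\e^2\Delta+V)\Psi\ge c\e^2\Psi^{p-1}$ for small $\e$.

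Let $\eta=(|\phi|-c^{-1}\e^{-2}\Psi)_+$. Testing $P\phi$ with $\eta\phi/|\phi|\in\mathcal H_\e$ gives Kato's inequality
\[
\int\e^2\nabla|\phi|\cdot\nabla\eta+V|\phi|\eta\le\int\Psi^{p-1}\eta .
\]
Subtracting the inequality for $\Psi$, tested with $\eta$, we get $\int\e^2|\nabla\eta|^2+V\eta^2\le0$. Hence $\eta=0$.
\end{proof}

\subsection{Notation adapted to the submanifold}
We write points near $\Gamma$ as $s+z$, with $s\in\Gamma$ and $z\in N_s\Gamma$, and we use local orthonormal frames of the normal bundle. The volume element is $\varrho(s,z)\,dz\,ds$, with $\varrho=1$ on $\Gamma$. We fix $\delta>0$ such that these coordinates are valid, $A$ and $V$ are smooth, and $V>0$, for $|z|\le9\delta$.

The functional $\cM$ and the property \eqref{conc} are gauge invariant. After the change of gauge given near $\Gamma$ by $A(s)\cdot z$, we may therefore assume that $A$ is tangent to $\Gamma$ at the points of $\Gamma$.

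A nearby pair is written $q=(S,\zeta)$, where the submanifold is the graph of the normal field $\zeta$. The given pair is $q_0$. Variations of $q$ are sections $\psi=(\psi^0,\dots,\psi^n)$ of $\R\oplus N\Gamma$. Let $\cM'(q)$ be the $L^2(\Gamma)$ gradient, and let $\cJ=\cM''(q_0)$. The component $0$ of $\cM'(q)$ always has zero mean. Expanding \eqref{M} to second order in $\nabla q$, we see that the principal symbol of $\cJ$ is block diagonal, with blocks
\[
2\sigma h^{\sigma-1}\bigl(|\xi|^2-2(1-\sigma)(\mu\cdot\xi)^2\bigr),\qquad h^{\sigma}\bigl(|\xi|^2-2\sigma(\mu\cdot\xi)^2\bigr)\Id .
\]
So $\cJ$ is elliptic under the assumptions of either theorem; for Theorem \ref{T2} see Lemma \ref{spec}(iii). By nondegeneracy, whenever $\int_\Gamma b^0=0$ there is $\psi$ with
\begin{equation}\label{Jinv}
\cJ\psi=b,\qquad \|\psi\|_{H^{m+2}}\le C_m\|b\|_{H^m}\quad(m\geq0).
\end{equation}
For $k=1$, the implicit function theorem then gives the smooth family $q_\ell$ of nondegenerate critical pairs of winding $\ell$, with $q_{\ell_0}$ the given pair. We put $\dot q=\partial_\ell q_\ell|_{\ell=\ell_0}$. It has winding $1$ and satisfies $\cJ\dot q=0$.

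\section{The limit problem}\label{s3}

We use the following known facts \cite{Kw,We,CGNT}. The function $w$ is comparable to $\langle y\rangle^{(1-n)/2}e^{-|y|}$, and $|\partial^\alpha w|\le C_\alpha w$. The operator $L_-$ is nonnegative with kernel $\R w$. The operator $L_+$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by the $\partial_jw$. Both have essential spectrum $[1,\infty)$. In particular $0<\lambda_*\le1$.

The action of $w_h$ is $\cE h^\sigma$, with $\cE>0$. Differentiation in $h$, the Pohozaev identity and the relation $L_-(y_jw)=-2\partial_jw$ give
\begin{equation}\label{ident}
\|w\|^2=2\sigma\cE,\quad \|\partial_jw\|^2=\cE,\quad \langle L_+^{-1}w,w\rangle=\tfrac{1-\sigma}2\|w\|^2,\quad \langle L_-^{-1}\partial_jw,\partial_jw\rangle=\tfrac14\|w\|^2 .
\end{equation}

Consider a straight filament with $h=1$ and $a=\mu\in(-1,1)$. On perturbations of frequency $t\geq0$ along the filament, the linearized equation is given by the self-adjoint operator
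\[
\cL_\mu(t)=\begin{pmatrix}L_++t^2&-2i\mu t\\ 2i\mu t&L_-+t^2\end{pmatrix}\qquad\text{on }\mathbb H=L^2(\R^n,\C^2).
\]
Its two components are the complexified real and imaginary parts of the perturbation.

\begin{lemma}\label{spec}
\begin{itemize}
\item[(i)] The eigenvalues of $H_t$ below $1$ are given by distinct nonconstant analytic functions $m_j$, of constant multiplicities $\hat d_j$. Their graphs form a locally finite family of closed subsets of $(0,\infty)\times(-\infty,1)$. There are linear maps $E_j,F_j$ from $\C^{\hat d_j}$ to the Schwartz space, smooth in $(t,\mu)$, such that
\[
\cL_\mu(t)E_j=4t^2(m_j(t)-\mu^2)F_j,\qquad F_j^*E_{j'}=\delta_{jj'}\Id .
\]
For $t>0$, the kernel of $\cL_\mu(t)$ is the sum of the ranges of the $E_j$ for which $m_j(t)=\mu^2$.
\item[(ii)] If $\mu$ ranges over a compact subset of $(-1,1)$ on which \eqref{sonic} holds, then the $t>0$ with $\ker\cL_\mu(t)\ne0$ stay in a compact subset of $(0,\infty)$.
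\item[(iii)] If $4\mu^2<\lambda_*$, then both factors in \eqref{sonic} are positive, $\mu^2\notin\mathcal C$, and $\cL_\mu(t)$ has a kernel for exactly one positive $t=T(\mu^2)$. This kernel is one-dimensional, and $\partial_t\cL_\mu(t)$ is positive on it. The function $T$ is analytic and $T'>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $K=(L_-+t^2)^{1/2}$. Then $4t^2H_t=K^4-(p-2)Kw^{p-2}K$ is an analytic self-adjoint family with domain $H^4$, and its second term is relatively compact. So the essential spectrum of $H_t$ starts at $(1+t^2)^2/(4t^2)\ge1$. The Rellich--Kato theorem \cite[Chapter VII, \S3]{Ka} gives the branches, with analytic orthonormal eigenvectors $\psi$. Since $H_t\ge1$ for large $t$, no branch is constant. Define the columns of $E_j$ and $F_j$ as
\[
(K\psi,-2i\mu tK^{-1}\psi)\qquad\text{and}\qquad (K^{-1}\psi,0).
\]
The two identities follow by substitution. The kernel is found by eliminating the second component.

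The functions $\varphi_1=K\psi$ and $\varphi_2=K^{-1}\psi$ satisfy $(L_++t^2)\varphi_1=4t^2m_j\varphi_2$ and $(L_-+t^2)\varphi_2=\varphi_1$. The constant coefficient part of this system has determinant $(|\eta|^2+1+t^2)^2-4t^2m_j>0$, and the remaining coefficients are Schwartz functions. Inverting the former and iterating shows that $\varphi_1,\varphi_2$ are Schwartz functions, depending smoothly on $t$.

(ii) Large $t$ are excluded by $H_t\geq1$. Write $\cL_\mu(t)=\cL_0+t\mu\mathsf B+t^2$, and suppose that unit kernel elements $e$ exist along a sequence $t\to0^+$ on which $\mu$ converges. Since $\cL_0e\to0$, a subsequence converges to some $e_0\ne0$ in $\ker\cL_0$. By parity, $\mathsf B$ maps $\ker\cL_0$ into its orthogonal complement. For $Z\in\ker\cL_0$,
\[
\cL_\mu(t)(Z-t\mu\cL_0^{-1}\mathsf BZ)=t^2(Z-\mu^2\mathsf B\cL_0^{-1}\mathsf BZ)+O(t^3).
\]
Pairing with $e$ shows that $e_0$ is a null vector of the form $\|Z\|^2-\mu^2\langle\cL_0^{-1}\mathsf BZ,\mathsf BZ\rangle$ on $\ker\cL_0$. This form is diagonal in the basis $(0,w),(\partial_jw,0)$. By \eqref{ident}, its entries are $(1-2(1-\sigma)\mu^2)\|w\|^2$ and $(1-2\sigma\mu^2)\cE$. This contradicts \eqref{sonic}.

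(iii) By \eqref{ident}, $\frac14\|w\|^2\le\cE/\lambda_*$, that is, $\sigma\lambda_*\le2$. Together with $\lambda_*\le1$, this gives the signs in \eqref{sonic}. The Schur complement $Q(t)=L_++t^2-4\mu^2t^2(L_-+t^2)^{-1}$ has positive essential spectrum, is positive for large $t$, and satisfies
\[
Q'(t)=2t\bigl(1-4\mu^2L_-(L_-+t^2)^{-2}\bigr)\ge2t(1-4\mu^2/\lambda_*)>0 .
\]
So the number of positive roots $t$, with multiplicity, is the number of negative eigenvalues of $Q(t_0)$ for small $t_0$. By (ii), this number does not change when $\mu$ is deformed to $0$, where it equals $1$. For $e=(e_1,e_2)$ in the kernel, $\langle\partial_t\cL_\mu e,e\rangle=\langle Q'(t)e_1,e_1\rangle>0$. Differentiating $E_j^*\cL_\mu E_j=4t^2(m_j-\mu^2)$ then gives $m_j'>0$ at the root, and $T$ is the inverse of this branch.
\end{proof}

By (i) and (ii), $\mathcal C$ meets each compact subset of $[0,1)$ on which \eqref{sonic} holds in a finite set. Hence regularity of a pair is an open condition. For a regular pair, $0$ is a regular value of each function $m_j(t)-\mu^2(s)$ of $(s,t)$. The resonance curves are therefore finitely many embedded circles, and they depend smoothly on $\ell$.

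The function $\mu^2$ takes values in $\mathcal C$ at only finitely many points. So the resonance curves meet one another at finitely many points, which we call \emph{crossings}, and they have finitely many vertical tangents. Finally, $|\Theta_i|$ is the area enclosed by $\gamma_i$, or the area between $\gamma_i$ and $\{\xi=0\}$. Thus $\Theta_i\ne0$.

\section{The approximation scheme}\label{s4}

\subsection{The rescaled equation}
For a pair $q=(S,\zeta)$ near $q_0$ and a function $v(s,y)$ on $N\Gamma$, let
\[
(\cT_qv)(s+z)=e^{iS(s)/\e}\,v\Bigl(s,\frac{z-\zeta(s)}\e\Bigr),\qquad
\cF_\e[q](v)=\cT_q^{-1}\bigl[\varrho\,\bigl(P\cT_qv-f(\cT_qv)\bigr)\bigr].
\]
In coordinates, $\cF_\e[q]$ is obtained from $\varrho(P-f)$ by the substitutions
\begin{equation}\label{subst}
z\to\zeta+\e y,\qquad i\e\nabla_z\to i\nabla_y,\qquad i\e\partial_s\to i\e\partial_s-i\partial_s\zeta\cdot\nabla_y-\partial_sS .
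\end{equation}
It is thus smooth in $\e$ up to $\e=0$, and it makes sense even if $e^{iS/\e}$ is multivalued. For the measure $dy\,ds$, it is the gradient of $I_\e(q,v)$, defined as $\e^{-n}$ times the action of $\cT_qv$.

Put $X_\psi v=i\psi^0v-\sum_{j\ge1}\psi^j\partial_{y_j}v$. Since $\e\,\partial_q\cT_q\,\psi=\cT_qX_\psi$, we have
\begin{align}
\e\,\partial_qI_\e(q,v)\psi&=\langle\cF_\e[q](v),X_\psi v\rangle,\label{cov1}\\
\e\,\partial_q\cF_\e[q](v)\psi&=\partial_v\cF_\e[q](v)X_\psi v-X_\psi\cF_\e[q](v).\label{cov2}
\end{align}

Setting $\e=0$ freezes the coefficients at the point $x=s+\zeta(s)$ of the graph. Let $\mathbf a=A(x)-\nabla S(x)$, with $S$ extended as a constant on the fibres. Up to the factor $\varrho$, $\cF_0[q]$ is the operator $(i\nabla+\mathbf a)^2+V(x)-f$ of $\R^N$. It acts on functions that are constant along the tangent space of the graph, identified with their restrictions to $N_s\Gamma$. Let $\pi$ be the orthogonal projection onto the normal space of the graph, and let $h,\mu$ be given by \eqref{M} for the pair $q$. Then
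\[
v_0[q]=e^{i\mathbf a\cdot\pi y}\,w_h(\pi y)\qquad\text{satisfies}\qquad \cF_0[q](v_0)=0,\quad I_0(q,v_0)=\cE\cM(q).
\]

Let $\cL[q](s,\xi)$ be the complexified linearization at $v_0$, in which $\e\partial_s$ is replaced by $i\xi$ and then $\e$ by $0$. It describes the frozen operator on plane waves along the graph. View $\xi$ as a tangent vector to the graph, and let $R_\theta$ be the rotation of angle $\theta$ acting on $\C^2$. Then
\begin{equation}\label{conj}
\cL[q](s,\xi)=\varrho h\;O\,\cL_{\mu\cdot\xi/|\xi|}\bigl(|\xi|/\sqrt h\bigr)\,O^{-1},\qquad
O\phi(y)=e^{i\xi\cdot y}R_{\mathbf a\cdot\pi y}\,\phi(\sqrt h\,\pi y).
\end{equation}
The map $O$ is a multiple of a unitary operator, and it acts on the Schwartz space smoothly in all parameters. We write $\cL=\cL[q_0]$ and, for $k=1$, $\dot\cL=\partial_\ell\cL[q_\ell]|_{\ell=\ell_0}$. At $q_0$ we have $v_0=w_h$, and $O$ is a dilation.

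The kernel of $\cL[q](s,0)$ is spanned by $Z_0=iv_0$ and $Z_j=-\partial_{y_j}v_0$. We denote by $Z^\alpha$ the dual basis of this kernel, and we write $c\cdot Z=\sum_\alpha c^\alpha Z^\alpha$.

\subsection{Formal solutions}
Let $\cS$ be the class of smooth functions of $y$ and of parameters whose derivatives are all $O(|v_0|^\theta)$ for every $\theta<1$, locally uniformly in the parameters. It contains $v_0$. It is stable under differentiation and under multiplication by polynomials in $y$. Since $f^{(j)}(v_0)=O(|v_0|^{p-1-j})$ and $p>2$, it is also stable under the multilinear maps $f^{(j)}(v_0)$.

If $g\in\cS$ is orthogonal to the $Z_\alpha$, then the solution of $\cL[q](s,0)\phi=g$ orthogonal to them is in $\cS$. Indeed, \eqref{conj} reduces this to $L_\pm$. One then writes $\phi=(1-\Delta)^{-1}(g+cw^{p-2}\phi)$ and iterates, using that $(1-\Delta)^{-1}$ preserves the decay $e^{-\theta|y|}$ for $\theta<1$.

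Identities between formal series in $\e$ will mean identities between Taylor coefficients at each $(s,y)$. They make sense because $v_0$ does not vanish.

\begin{lemma}\label{formal}
For every $q$ near $q_0$ there are formal series $v[q]=\sum_{j\ge0}\e^jv_j[q]$ and $c[q]=\sum_{j\ge1}\e^jc_j[q]$ such that
\begin{equation}\label{proj}
\cF_\e[q](v[q])=c[q]\cdot Z[q].
\end{equation}
Here $v_j\in\cS$, and $c_j$ is a section of $\R\oplus N\Gamma$. Both are smooth functions of $s$, of $\zeta(s)$ and of the derivatives of $q$ at $s$ of orders $1$ to $j+1$. Moreover $c_1[q]=\cE\cM'(q)$.
\end{lemma}

\begin{proof}
At order $\e^j$, \eqref{proj} reads $\cL[q](s,0)v_j=c_j\cdot Z+g_j$, where $g_j\in\cS$ depends only on $v_0,\dots,v_{j-1}$. We choose $c_j$ to make the right-hand side orthogonal to the kernel, and we take $v_j$ orthogonal to the kernel. These choices are unique, so they do not depend on coordinates or frames. In \eqref{subst} each further derivative in $s$ comes with a factor $\e$. This gives the count of derivatives by induction.

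Write $\cF_\e=\cF_0+\e\cF_1+\cdots$. The order $\e$ of \eqref{cov1}, with $v=v_0[q]$, gives
\[
\partial_qI_0(q,v_0)\psi=\langle\cF_1[q](v_0),X_\psi v_0\rangle=\int_\Gamma c_1\cdot\psi .
\]
Since $v_0[q]$ is a critical point of $I_0(q,\cdot)$, the left-hand side is the derivative of $I_0(q,v_0[q])=\cE\cM(q)$.
\end{proof}

Let $\kappa$ be a real parameter in a bounded set. In the setting of Theorem \ref{T2} we take $\kappa=0$, $\ell_0=0$, and omit the terms in $\dot q$ and $\dot\cL$.

\begin{lemma}\label{formal2}
There is a formal series $q(\e)=q_0+\e(\bar q_1+\kappa\dot q)+\e^2q_2+\cdots$ with $c[q(\e)]=0$. The terms $\bar q_1,q_2,\dots$ are smooth and single-valued, $\bar q_1$ is independent of $\kappa$, and the others are polynomial in $\kappa$.
\end{lemma}

\begin{proof}
We have $c_1[q_0]=0$. Suppose that the first $j$ terms have been chosen so that $c[q(\e)]=\e^{j+1}b+O(\e^{j+2})$. By phase invariance, $\langle\cF_\e[q](v),iv\rangle=0$. With \eqref{proj}, this gives $\int_\Gamma b^0=0$. By \eqref{Jinv} we can solve $\cE\cJ q_j=-b$, and adding $\e^jq_j$ removes $b$. At the first step we may also add $\e\kappa\dot q$, because $\cJ\dot q=0$.
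\end{proof}

From now on, $Z_\alpha$ and $Z^\alpha$ without an argument are taken at $q_0$. Fix an integer $M\ge p$ with
\begin{equation}\label{Mlarge}
\beta\,(M-2N-4)>2N+4,\qquad \beta=\min\{1,p-2\}.
\end{equation}
Let $q^\e=(S^\e,\zeta^\e)$, $v^\e$ and $W_\e$ be the truncations at order $M$ of the formal series $q(\e)$, $v[q(\e)]$ and $f'(v[q(\e)])$. Then $v^\e=w_h+O(\e w_h^\theta)$ for every $\theta<1$, and $W_\e$ and its derivatives decay exponentially in $y$.

The map $\mathfrak f=f$ or $f'$ is homogeneous of degree $d=p-1$ or $p-2$. Distinguishing the cases $|\rho|\le|u|/2$ and $|\rho|>|u|/2$, we get
\[
\Bigl|\mathfrak f(u+\rho)-\sum_{j\le M}\frac1{j!}\mathfrak f^{(j)}(u)\rho^j\Bigr|\le C|u|^{d-M-1}|\rho|^{M+1}.
\]
We apply this with $u=w_h$, $\rho=v^\e-w_h$ and $\theta$ close to $1$, and we expand the smooth coefficients by Taylor's formula. For $\e|y|\le8\delta$ we obtain
\begin{equation}\label{err}
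|\cF_\e[q^\e](v^\e)|+|f'(v^\e)-W_\e|\le C\e^{M+1}e^{-c|y|}.
\end{equation}
For $k=1$, the winding of $q^\e$ is $\ell_0+\e\kappa$. So $e^{iS^\e/\e}$ is single-valued exactly when $\ell_0/\e+\kappa\in\Z$. We then call $(\e,\kappa)$ \emph{admissible}.

\subsection{The linearized operator}
For $2^{-j-1}<\e\le2^{-j}$, let $\Omega_\e=\{(s,y):|y|<8\delta\,2^j\}$. It contains $\{\e|y|\le4\delta\}$. On $\Omega_\e$ we consider the symmetric operator
\[
L_\e=\cT_{q^\e}^{-1}\varrho P\,\cT_{q^\e}-\varrho W_\e ,
\]
which also depends on $\kappa$. Functions in $H^1_0(\Omega_\e)$ are extended by zero. When we pair them with a test function that decays rapidly in $y$, we tacitly cut off the latter near $\partial\Omega_\e$. This costs $O(\e^m)$ for every $m$.

Let $\|\cdot\|$ be the $L^2$ norm and let $\|\phi\|_1^2=\|\e\nabla_s\phi\|^2+\|\nabla_y\phi\|^2+\|\phi\|^2$, computed in a fixed finite atlas. Since $A$ is bounded and $V\geq c>0$ in the tube,
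\begin{equation}\label{coer}
\langle L_\e\phi,\phi\rangle\ge c\|\phi\|_1^2-C\int e^{-c|y|}|\phi|^2\qquad\text{for }\phi\in H^1_0(\Omega_\e).
\end{equation}
By \eqref{err} and the identity $f'(v)(iv)=if(v)$,
\begin{equation}\label{gauge}
\|L_\e(iv^\e)\|\le C\e^{M+1},\qquad \langle Z^0,iv^\e\rangle=|\Gamma|+O(\e).
\end{equation}
Formally, $\partial_v\cF_\e[q](v[q])$ has principal symbol $\cL[q]$. Substituting $q=q(\e)$ gives, with $D_s=-i\partial_s$,
\begin{equation}\label{Lexp}
L_\e=\cL(s,\e D_s)+\e\,(\cL_1+\kappa\dot\cL)(s,\e D_s)+O(\e^2).
\end{equation}
Here $\cL_1$ is independent of $\kappa$. The remainder is a differential operator in $\e D_s$ and $\nabla_y$ with coefficients $O(\e^2\langle y\rangle^2)$.

\begin{lemma}\label{test}
There are linear differential operators $T_0,T_1,T_2$ in $s$, of orders at most $0,1,2$ and with coefficients in $\cS$, such that $T_\e=T_0+\e T_1+\e^2T_2$ satisfies
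\[
\|L_\e T_\e\psi-\e^2\cE\,(\cJ\psi)\cdot Z\|\le C\bigl(\e^3\|\psi\|_{H^3}+\e^4\|\psi\|_{H^4}\bigr).
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{proj} in the direction $\psi$, use \eqref{cov2}, and then put $q=q(\e)$, so that $c[q]=0$. We get the formal identity
\[
\partial_v\cF_\e[q](v[q])\bigl(X_\psi v[q]+\e\,\partial_qv[q]\psi\bigr)=\e\,(\partial_qc[q]\psi)\cdot Z[q]=\e^2\cE\,(\cJ\psi)\cdot Z+O(\e^3).
\]
Let $T_j\psi$ be the coefficient of $\e^j$ in $X_\psi v[q]+\e\,\partial_qv[q]\psi$. By Lemma \ref{formal}, $T_j$ has order at most $j$.

Now write $L_\e=L^{(0)}+\e L^{(1)}+\e^2L^{(2)}+\e^3R_\e$. The order in $s$ is at most $j$ for $L^{(j)}$ and at most $2$ for $R_\e$, and all coefficients are polynomially bounded in $y$. The formal identity gives the terms of order at most $2$ in $L_\e T_\e\psi$. The remaining terms are $\e^{i+j}L^{(i)}T_j\psi$ with $i+j\ge3$, and $\e^3R_\e T_\e\psi$. They obey the stated bound.
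\end{proof}

Let $L_\e^\perp$ be the self-adjoint operator defined by the form of $L_\e$ on
\[
\{\phi\in H^1_0(\Omega_\e):\langle\phi,Z^0\rangle=0\}.
\]
Its spectrum is discrete. We call $(\e,\kappa)$ \emph{resonant} if $L_\e^\perp$ has an eigenvalue in $[-\e^{N+2},\e^{N+2}]$.

\section{Asymptotic estimates}\label{s5}

We use the standard semiclassical calculus in the variable $s$ \cite{Zw}, and semiclassical measures with values in a Hilbert space \cite{Ge1,Ge2}. The fact we need is the following. If $\phi_\e$ is bounded in $L^2(\Gamma,\mathbb H)$, there are a subsequence and a measure $\nu$ on $T^*\Gamma$, with values in the nonnegative trace class operators, such that
\[
\langle\Op(b)\phi_\e,\phi_\e\rangle\to\int\tr(b\,d\nu)
\]
for all smooth compactly supported symbols $b$ with values in the compact operators. This is applied in local frames of $N\Gamma$. Applied to a finite family of sequences, it defines their mixed measures. By the Cauchy--Schwarz inequality, a mixed measure is absolutely continuous with respect to the trace of either diagonal measure.

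\subsection{Eigenfunctions with small eigenvalues}

\begin{lemma}\label{defect}
Let $\e\to0$ with $\kappa$ bounded, and let $\phi_\e$ be normalized eigenfunctions of $L_\e^\perp$ with eigenvalues $O(\e^{N+2})$. Then $\|L_\e\phi_\e\|=O(\e^4)$ and $\|\langle y\rangle\phi_\e\|_1\le C$. Every semiclassical measure $\nu$ of $\phi_\e$ has the following properties:
\begin{itemize}
\item[(a)] $\tr\nu$ is a probability measure;
\item[(b)] the density of $\nu$ with respect to $\tr\nu$ has its range in $\ker\cL(s,\xi)$, almost everywhere;
\item[(c)] $\nu$ gives no mass to $\{\xi=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $L_\e\phi_\e=\lambda\phi_\e+\lambda'Z^0$. Testing with $iv^\e$ and using \eqref{gauge}, we get $\lambda'=O(\e^{N+2})$. This proves the first estimate. Testing with $\langle y\rangle^2\phi_\e$ gives
\[
\bigl\langle L_\e(\langle y\rangle\phi_\e),\langle y\rangle\phi_\e\bigr\rangle\le C+o(1)\|\langle y\rangle\phi_\e\|^2,
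\]
and \eqref{coer} yields the second. The bound on $\e\nabla_s\phi_\e$ prevents loss of mass as $|\xi|\to\infty$. The bounds on $y\phi_\e$ and $\nabla_y\phi_\e$ give compactness in the variable $y$. Hence (a) holds.

For $g\in C_c^\infty(\R^n,\C^2)$ and a scalar test symbol $b$, we have $L_\e\Op(bg)=\Op(b\cL g)+O(\e)$. So $\Op(b\cL g)^*\phi_\e\to0$, which means that the density of $\nu$ annihilates $\cL g$. Letting $g$ run through a countable core of $\cL$ gives (b).

To prove (c), consider the section $c=\bigl(\langle\phi_\e(s,\cdot),Z^\alpha(s,\cdot)\rangle\bigr)_\alpha$ of $\R\oplus N\Gamma$. Fix $\eta\in(0,1)$, and let $b$ be the projection of $c$ onto the eigenvalues at most $\eta^2/\e^2$ of the Laplacian of this bundle. The constraint on $\phi_\e$ says that $\int b^0=\int c^0=0$. Take $\psi$ as in \eqref{Jinv}. Then
\[
\e\|\psi\|_{H^3}+\e^2\|\psi\|_{H^4}\le C(\e+\eta)\|b\| .
\]
Pairing the estimate of Lemma \ref{test} with $\phi_\e$, we find
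\[
\e^2\cE\|b\|^2\le|\langle L_\e\phi_\e,T_\e\psi\rangle|+C\e^2(\e+\eta)\|b\|\le C\e^2(\e+\eta)\|b\| .
\]
So the semiclassical measure of $c$ gives mass at most $C\eta^2$ to $\{|\xi|<\eta\}$, and hence no mass to $\{\xi=0\}$. Since the $Z^\alpha$ span $\ker\cL(s,0)$, (c) follows from (b).
\end{proof}

\subsection{Resonances along a curve}
In this subsection $k=1$ and the pair is regular. The normal bundle is trivial, and we fix a global frame. The actions and their derivatives are evaluated at $\ell_0$.

\begin{proposition}\label{key}
Let $\e\to0$ along a sequence. For $l=0,\dots,D$, let $(\e_l,\kappa_l^\e)$ be resonant, with $\kappa^\e_l\to\kappa_l$ and $\e_l^{-1}-\e^{-1}\to\tau_l\in\R$. Then there are $i$ and $l\ne m$ such that
\[
(\kappa_l-\kappa_m)\,\Theta_i'+(\tau_l-\tau_m)\,\Theta_i\in2\pi\Z .
\]
\end{proposition}

\begin{proof}
Let $\phi_l$ be the corresponding normalized eigenfunctions. We quantize with the parameter $\e$, and we pass to a subsequence along which all the measures below exist. Since $\e_l/\e\to1$, Lemma \ref{defect} applies to each $\phi_l$. As $\e_l=\e(1-\tau_l\e+o(\e))$, \eqref{Lexp} gives
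\[
L_{\e_l}=\bigl(\cL+\e\cL_1+\e\mathcal K_l\bigr)(s,\e D_s)+o(\e),\qquad \mathcal K_l=\kappa_l\dot\cL-\tau_l\,\xi\partial_\xi\cL .
\]

\textbf{Step 1: an equation with scalar principal symbol.} Fix a resonance curve $\gamma$, with multiplicity $d$ and action $\Theta$. By Lemma \ref{spec}(i) and \eqref{conj}, near $\gamma$ we have
\[
\cL[q_\ell]E=\fp F,\qquad F^*E=\Id_{\C^d}.
\]
Here $E$, $F$ and the real function $\fp$ are smooth in $(s,\xi,\ell)$, also at the crossings, and $0$ is a regular value of $\fp$ with level set $\gamma(\ell)$. Differentiating $E^*\cL[q_\ell]E=\fp\,\Id$, we obtain on $\gamma$
\[
E^*\mathcal K_lE=\theta_l\Id,\qquad \theta_l=\kappa_l\partial_\ell\fp-\tau_l\,\xi\partial_\xi\fp .
\]
Parametrize $\gamma$ by the time $t$ of the flow $s'=\partial_\xi\fp$, $\xi'=-\partial_s\fp$, and orient it accordingly. Then $\oint\xi\partial_\xi\fp\,dt=\Theta$. The variation of the action is $\Theta'=\oint(s'\partial_\ell\xi-\xi'\partial_\ell s)\,dt=-\oint\partial_\ell\fp\,dt$. Hence
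\begin{equation}\label{phase}
\vartheta_l:=\oint\theta_l\,dt=-(\kappa_l\Theta'+\tau_l\Theta).
\end{equation}

Now set $\ell=\ell_0$. Multiply $E$ and $F$ by a cutoff that equals $1$ near $\gamma$ and whose support meets $\{\fp=0\}$ only along $\gamma$. Extend $\fp$ from this support to a compactly supported real symbol, and let $\mathfrak P$ be the symmetric part of $\Op(\fp)$. By the composition formula,
\[
L_{\e_l}\Op(E)=\Op(F)\mathfrak P+\e\Op(G+\mathcal K_lE)+o(\e)
\]
in operator norm, where the symbol $G$ does not depend on $l$. Take adjoints and use $\|L_{\e_l}\phi_l\|=O(\e^4)$. The $\C^d$-valued functions $u_l=\Op(F)^*\phi_l$ then satisfy
\begin{equation}\label{scalar}
\mathfrak Pu_l=\e g_l,\qquad g_l=-\Op(G+\mathcal K_lE)^*\phi_l+o(1).
\end{equation}

\textbf{Step 2: transport along $\gamma$.} For two such sequences $u,g$, let $\nu[u,g]$ be the matrix measure with $\int_\Gamma(\Op(b)u)\,g^*\to\int b\,d\nu[u,g]$ for scalar symbols $b$. Put $\nu_{lm}=\nu[u_l,u_m]$. By \eqref{scalar}, $\nu_{lm}$ is carried by $\gamma$. Since $\frac i\e[\mathfrak P,\Op(b)]=\Op(\{\fp,b\})+O(\e)$, we also get
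\[
\frac{d}{dt}\nu_{lm}=i\,\nu[g_l,u_m]-i\,\nu[u_l,g_m]
\]
in the sense of distributions on $\gamma$. The right-hand side is a measure, so each $\nu_{lm}$ has a bounded density. By absolute continuity, the right-hand side then has no atoms, and it does not charge the finitely many crossings.

At the other points of $\gamma$, the kernel of $\cL$ is the range of $E$, on which $EF^*$ is the identity. By Lemma \ref{defect}(b), $\nu[g_l,u_m]=-(G^*E+\theta_l)\nu_{lm}$ there. With $\Lambda=-iG^*E$, we conclude that the density $R_{lm}(t)$ of $\nu_{lm}$ solves, on all of $\gamma$, the linear equation
\[
R_{lm}'=(\Lambda-i\theta_l)R_{lm}+R_{lm}(\Lambda-i\theta_m)^* .
\]
In particular $R_{ll}$ vanishes either everywhere or nowhere. Let $\mathsf U$ be the monodromy matrix of $c'=\Lambda c$, based at a point $t=0$ of $\gamma$ where $\partial_\xi\fp\ne0$. Periodicity gives
\begin{equation}\label{mono}
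R_{lm}(0)=e^{-i(\vartheta_l-\vartheta_m)}\,\mathsf U\,R_{lm}(0)\,\mathsf U^* .
\end{equation}

\textbf{Step 3: the densities have rank one.} Near the base point, $\gamma$ is a graph $\xi=\xi_0(s)$. Let $b$ be a cutoff supported there and equal to $1$ near the base point. The symbol $b\,(\xi-\xi_0)/\fp$ is smooth, so \eqref{scalar} gives
\[
(\e D_s-\xi_0(s))\Op(b)u_l=O(\e)\quad\text{in }L^2 .
\]
Thus $e^{-\frac i\e\int^s\xi_0}\Op(b)u_l$ is bounded in $H^1$ on an interval, and it converges uniformly along a subsequence. It follows that $R_{lm}(0)=c_lc_m^*$ for some vectors $c_l\in\C^d$.

Suppose that $\nu_{ll}\ne0$. Then $c_l\ne0$, and \eqref{mono} with $m=l$ shows that $\mathsf Uc_l=\alpha_lc_l$ with $|\alpha_l|=1$. For two such indices, \eqref{mono} gives $\alpha_l\bar\alpha_m=e^{i(\vartheta_l-\vartheta_m)}$. The matrix $\mathsf U$ has at most $d$ eigenvalues. So if more than $d$ indices satisfy $\nu_{ll}\ne0$, two of them satisfy $\vartheta_l-\vartheta_m\in2\pi\Z$.

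\textbf{Step 4: conclusion.} Each $\phi_l$ has real components, so the trace of its measure is even in $\xi$. By Lemma \ref{defect}, it gives mass $1/2$ to the union of the resonance curves. By Lemma \ref{spec}(i), the maps $F^*$ of the curves through a given point have no common null vector in $\ker\cL$. Hence, for each $l$, we have $\nu_{ll}\ne0$ on at least one curve. There are $D+1$ indices, so some $\gamma_i$ receives more than $d_i$ of them. Step 3 and \eqref{phase} complete the proof.
\end{proof}

\begin{corollary}\label{good1}
{\rm(i)} Suppose that $\Theta_i'\notin\mathcal Q$ for all $i$. Then for every small $\e$ there is $\kappa\in[-1,D]$ such that $(\e,\kappa)$ is admissible and nonresonant.

{\rm(ii)} Suppose that, for each $i$, either $\Theta_i'\notin\mathcal Q$ or $\Theta_i\ne\ell_0\Theta_i'$. Then the same holds for $\e$ in a set of density one.
\end{corollary}

\begin{proof}
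For $t=1/\e$, the values $\kappa_l(t)=\lfloor\ell_0t\rfloor+l-\ell_0t$, $0\le l\le D$, are admissible. Let $\mathcal B$ be the Borel set of those $t$ for which they are all resonant.

(i) If $\mathcal B$ is unbounded, apply Proposition \ref{key} along a subsequence, with $\e_l=\e$. It gives $(l-m)\Theta_i'\in2\pi\Z$ for some $i$ and $l\ne m$, which is excluded.

(ii) It suffices to show that $|\mathcal B\cap[t,t+1]|\to0$ as $t\to\infty$. Otherwise there are $\eta>0$ and intervals $J$ of length at most $1$, tending to infinity, such that $\lfloor\ell_0t\rfloor$ is constant on $J$ and $|\mathcal B\cap J|\ge\eta$. Put $b_i=\Theta_i-\ell_0\Theta_i'$. Choose $t_0,\dots,t_D\in\mathcal B\cap J$ successively, so that
\[
\operatorname{dist}\bigl((l-m)\Theta_i'+(t_l-t_m)b_i,\ 2\pi\Z\bigr)\ge\eta'\qquad\text{for all $i$ and all $m<l$}.
\]
This is possible for a small $\eta'>0$ independent of $J$. Indeed, if $b_i=0$ the inequality follows from $\Theta_i'\notin\mathcal Q$. If $b_i\ne0$, it excludes a set of values of $t_l$ of measure $O(\eta')$. Now apply Proposition \ref{key} along a subsequence, with $\e=1/t_0$, $\e_l=1/t_l$ and $\kappa_l^\e=\kappa_l(t_l)$. Since $\kappa_l^\e-\kappa_m^\e=l-m-\ell_0(t_l-t_m)$, its conclusion contradicts our choice.
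\end{proof}

\subsection{Resonances along a submanifold}

\begin{proposition}\label{good2}
Under the assumptions of Theorem \ref{T2}, $(\e,0)$ is nonresonant for $\e$ in a set of density one.
\end{proposition}

\begin{proof}
On $J=(2^{-j-1},2^{-j})$, the forms of $L_\e^\perp$ have a fixed domain and depend smoothly on $\e$. Put $\eta=2^{-j(N+2)}$. We claim that there is $c>0$ such that, for large $j$ and $\e\in J$, every normalized eigenfunction with eigenvalue in $[-\eta,\eta]$ satisfies
\begin{equation}\label{HF}
\langle\e\partial_\e L_\e\,\phi,\phi\rangle\ge c .
\end{equation}
By \eqref{subst}, the left-hand side equals
\[
2\|\e\nabla_s\phi\|^2+2\langle i\e\,a\cdot\nabla_s\phi,\phi\rangle+O\bigl(\e\|\langle y\rangle\phi\|_1^2\bigr).
\]
The first two terms have symbol $\xi\cdot\partial_\xi\cL$. Take any sequence of such eigenfunctions with $\e\to0$ and with semiclassical measure $\nu$. By the bounds of Lemma \ref{defect}, the error tends to $0$ and the second term passes to the limit. The first term is lower semicontinuous. So the lower limit is at least $\int\tr(\xi\cdot\partial_\xi\cL\,d\nu)$. This number is positive by Lemma \ref{defect}, \eqref{conj} and Lemma \ref{spec}(iii), since $|\mu\cdot\xi|/|\xi|\le|\mu|$. The claim follows.

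The eigenvalues of $L_\e^\perp$, listed in increasing order, are locally Lipschitz in $\e$. Almost everywhere, the derivative of each equals $\langle\partial_\e L_\e\phi,\phi\rangle$ for some associated normalized eigenfunction. By \eqref{HF}, each eigenvalue is increasing while it lies in $[-\eta,\eta]$. It therefore lies there for $\e$ in a single interval, of length at most $C2^{-j}\eta$.

By \eqref{coer} and Weyl's bound for the Dirichlet Laplacian of a tube, at most $C2^{jN}$ eigenvalues are ever smaller than $1$ on $J$. So the resonant $\e\in J$ form a set of measure at most $C2^{-3j}$.
\end{proof}

\section{Solutions of the initial problem}\label{s6}

\begin{proposition}\label{exist}
Let $\kappa$ range over a bounded set. If $\e$ is small and $(\e,\kappa)$ is admissible and nonresonant, then \eqref{nls} has a solution $u_\e\in\mathcal H_\e$. These solutions concentrate on $(\Gamma,S)$.
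\end{proposition}

\begin{proof}
Write $\cT=\cT_{q^\e}$ and $d=|z-\zeta^\e(s)|$. Let $\chi_0$ and $\chi$ be smooth cutoffs depending on $d$. We take $\chi_0=1$ for $d\le\delta/2$ and $\chi_0=0$ for $d\ge\delta$, and $\chi=1$ for $d\le2\delta$ and $\chi=0$ for $d\ge3\delta$. Set
\[
U=\chi_0\cT v^\e,\qquad Y=\chi\varrho^{-1}\cT Z^0,\qquad \|g\|_*=\sup\frac{|g|}{\Psi^{p-1}},\qquad \|\phi\|_{**}=\sup\frac{|\phi|}\Psi .
\]
The functions $U$ and $Y$ are single-valued by admissibility. By \eqref{err}, $\|PU-f(U)\|_*\le C\e^{M+1}$. In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^N)$.

\textbf{Step 1: the linear problem.} We claim that, if $\|g\|_*<\infty$, the problem
\begin{equation}\label{lin}
P\phi-f'(U)\phi=g+\lambda Y,\qquad \langle\phi,Y\rangle=0
\end{equation}
has a unique solution $(\phi,\lambda)\in\mathcal H_\e\times\R$, and that
\begin{equation}\label{linest}
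\|\phi\|_{**}\le C\e^{-2N-4}\|g\|_* .
\end{equation}
By \eqref{hardy}, $g$ belongs to the dual of $\mathcal H_\e$. The coefficient $f'(U)$ is bounded and compactly supported, so the problem is Fredholm of index $0$. It is thus enough to estimate $(\phi,\lambda)$ a priori.

Test \eqref{lin} with $\phi$ and with $iU$. Since $(P-f'(U))(iU)=i(PU-f(U))$ and $\langle Y,iU\rangle=\e^n(|\Gamma|+o(1))$, we get
\begin{equation}\label{e1}
\|\phi\|_\e\le C\|\chi\phi\|+C\e^{-1}\|g\|_*,\qquad \e^n|\lambda|\le C\|g\|_*+C\e^{M+1}\|\phi\|_\e .
\end{equation}
In the region $\delta<d<4\delta$ we have $U=0$ and $V\ge c$, and $Y$ is exponentially small. For a cutoff $\eta$ supported there, testing with $\eta^2\phi$ gives
\[
\int\eta^2\bigl(|(i\e\nabla+A)\phi|^2+|\phi|^2\bigr)\le C\int\eta^2|g+\lambda Y|^2+C\e^2\int|\nabla\eta|^2|\phi|^2 .
\]
Iterating with nested cutoffs, we obtain
\[
\|[P,\chi]\phi\|\le C\|g\|_*+C\e^{M}(\|\phi\|_\e+|\lambda|).
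\]
The function $\phi_1=\cT^{-1}(\chi\phi)$ belongs to $H^1_0(\Omega_\e)$ and is orthogonal to $Z^0$. By \eqref{err}, it satisfies
\[
L_\e\phi_1=\cT^{-1}\varrho\,(\chi g+[P,\chi]\phi)+\lambda\chi^2Z^0+O(\e^{M+1})\phi_1 .
\]
Here $(1-\chi^2)Z^0$ is exponentially small, and the term $\lambda Z^0$ does not contribute to $L_\e^\perp\phi_1$. Since $(\e,\kappa)$ is nonresonant,
\[
\|\chi\phi\|\le C\e^{-N-2}\bigl(\|g\|_*+\e^M(\|\phi\|_\e+|\lambda|)\bigr).
\]
With \eqref{e1} and $M>4N+8$, this gives $\|\phi\|_\e+|\lambda|\le C\e^{-N-2}\|g\|_*$.

Interior elliptic estimates on balls of radius $\e$ then yield $|\phi|\le C\e^{-2N-2}\|g\|_*$ on the support of $U$. Hence $\|P\phi\|_*\le C\e^{-2N-2}\|g\|_*$, and Lemma \ref{barrier} gives \eqref{linest}.

\textbf{Step 2: the nonlinear problem.} Let $\mathcal N(\phi)=f(U+\phi)-f(U)-f'(U)\phi$. On the ball $\|\phi\|_{**}\le\rho\le1$ we have
\[
\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_*\le C\rho^\beta\|\phi-\tilde\phi\|_{**} .
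\]
On the support of $U$ this holds because $f'$ is locally $\beta$-H\"older continuous, and elsewhere because $f'$ is homogeneous of degree $p-2$.

Take $\rho=\e^{M-2N-4}$, and map $\phi$ to the solution of \eqref{lin} with $g=f(U)-PU+\mathcal N(\phi)$. By \eqref{linest} and \eqref{Mlarge}, this is a contraction of the ball into itself for small $\e$. Its fixed point gives $u_\e=U+\phi\in\mathcal H_\e$ with $Pu_\e-f(u_\e)=\lambda Y$. Testing with $iu_\e$, we find
\[
0=\lambda\langle Y,iu_\e\rangle=\lambda\,\e^n(|\Gamma|+o(1)).
\]
So $\lambda=0$, and $u_\e$ solves \eqref{nls}.

\textbf{Step 3: the profile.} We have $|u_\e-U|\le\rho\Psi$ and $v^\e=w_h+O(\e)$. Let $(\Gamma_\e,S_\e)$ be the pair $q^\e$. Since $\zeta^\e=O(\e)$ in $C^1$, the normal spaces of $\Gamma_\e$ and $\Gamma$ differ by $O(\e)$. In our gauge, this also gives $A(x)\cdot z=O(\e|z|)$ for $x\in\Gamma_\e$ and $z\perp T_x\Gamma_\e$. So \eqref{conc} holds for $|z|\le R\e$, for each fixed $R$. For $|z|>R\e$, both of its terms are $O(e^{-cR})+o(1)$.
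\end{proof}

Outside the tube we have $|u_\e|\le\rho\Psi$. In particular $u_\e\in L^2$ in the first case of (H2).

\begin{proof}[Proof of Theorem \ref{T2}]
Since $S$ is single-valued, $(\e,0)$ is admissible. Combine Propositions \ref{good2} and \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The set $\mathcal Q$ is closed and discrete. So each set $\{\ell\in I:\Theta_i'(\ell)\in\mathcal Q\}$ is closed in $I$, and by assumption it contains no interval. Hence there are $\ell_j\to\ell_0$ outside all these sets. Apply Corollary \ref{good1}(i) and Proposition \ref{exist} to the pair $q_{\ell_j}$. For each $j$ we get solutions, defined for all small $\e$, that concentrate on $q_{\ell_j}$. Use the $j$-th family for $\e_{j+1}<\e\le\e_j$, where $\e_j$ decreases to $0$ fast enough. The resulting solutions concentrate on $(\Gamma,S)$.

(ii) Argue in the same way with the closed sets $\{\Theta_i'\in\mathcal Q,\ \Theta_i=\ell\,\Theta_i'\}$ and with Corollary \ref{good1}(ii). Let $\mathcal G_j$ be the set of density one obtained for $\ell_j$. We also require $|(0,\e)\setminus\mathcal G_j|\le2^{-j}\e$ for $\e\le\e_j$. Then the union of the sets $\mathcal G_j\cap(\e_{j+1},\e_j]$ has density one. Finally, if $\ell_0=0$, then $\Theta_i\ne\ell\,\Theta_i'$ near $\ell_0$, because $\Theta_i(0)\neq0$.
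\end{proof}

\section{The case of a constant electric potential}\label{s7}

\begin{proof}[Proof of Corollary \ref{C1}]
By nondegeneracy, $\Gamma$ belongs to a smooth family $\Gamma^\lambda$ of magnetic geodesics. Let $\mathsf L(\lambda)$ be the length of $\Gamma^\lambda$ and let $\Phi(\lambda)=\oint_{\Gamma^\lambda}A\cdot dx$. Stationarity gives $\mathsf L'+\lambda\Phi'=0$. For small $\omega$, the relation
\[
\lambda=\frac{2\sigma a}{\omega+(1-2\sigma)a^2}
\]
defines a function $a(\lambda)=\frac{\omega\lambda}{2\sigma}+O(\omega^2)$, with $a'(\lambda)=\frac\omega{2\sigma}+O(\omega^2)$. Define $S$ on $\Gamma^\lambda$ by $\partial_sS=A\cdot\tau-a(\lambda)$. By \eqref{EL}, this is a critical pair for $V\equiv\omega$. It has $\mu^2=O(\omega)$, so \eqref{sub} holds. Thus the pair is regular and $D=1$. Its winding satisfies
\[
2\pi\ell=\Phi-a\mathsf L,\qquad 2\pi\frac{d\ell}{d\lambda}=-\Bigl(\frac1\lambda+a\Bigr)\mathsf L'-a'\mathsf L .
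\]
At the given value of $\lambda$, this derivative is nonzero for small $\omega$, whether or not $\mathsf L'$ vanishes.

We check that the pair is nondegenerate. Take a single-valued variation in the kernel of $\cJ$. The linearization of the first equation in \eqref{EL} shows that the variation of $a$ is constant. It therefore corresponds to a variation $\delta\lambda$ of $\lambda$. By the linearization of the second equation and the nondegeneracy of $\Gamma$, the displacement is $\delta\lambda\,\partial_\lambda\Gamma^\lambda$. The variation of the winding is then $\delta\lambda\,d\ell/d\lambda$, and it must vanish. So $\delta\lambda=0$, the displacement vanishes, and the variation of $S$ is constant.

The action is $\Theta=\mathsf L\,\xi_0$, where $\xi_0=\sqrt h\,T(a^2/h)$ and $h=\omega+a^2$. Since $T>0$ and $T'>0$, both $\xi_0$ and
\[
\partial_a\xi_0=\frac a{\sqrt h}\,T+\frac{2a\omega}{h^{3/2}}\,T'
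\]
are positive and of exact order $\sqrt\omega$. We have
\[
\frac{d\Theta}{d\ell}=-2\pi\,\frac{\mathsf L'\xi_0+a'\mathsf L\,\partial_a\xi_0}{(\lambda^{-1}+a)\mathsf L'+a'\mathsf L}.
\]
If $\mathsf L'\ne0$, this equals $-2\pi\lambda\xi_0(1+O(\omega))$. If $\mathsf L'=0$, it equals $-2\pi\partial_a\xi_0$. In both cases $0<|\Theta'(\ell_0)|<2\pi$ for small $\omega$. Since $\mathcal Q=2\pi\Z$, Theorem \ref{T1}(i) applies.
\end{proof}

\end{document}
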